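# The sharp rate of the Bogoliubov approximation for the mean-field Fröhlich dynamics, and an expansion to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $N$ bosons coupled to phonons by the Fröhlich Hamiltonian without ultraviolet cutoff, Leopold proved that the Bogoliubov dynamics approximates the many-body state in norm with error $O(N^{-1/8})$. We improve the rate to $N^{-1/2}$, prove that this is optimal, and obtain a norm expansion to every order in $N^{-1/2}$. The condensate and the classical field need only be square integrable, and the excitations may have infinite kinetic energy. For finite-energy classical data the constants grow at most exponentially in time.

## 1. Introduction

### 1.1 The model

Write $L^2=L^2(\mathbb R^3)$ and $\hat f(k)=\int e^{-2\pi ikx}f(x)\,dx$. Let $\mathcal F$ be the bosonic Fock space over $L^2$, with number operator $\mathcal N_a$ and Weyl operators $W(f)=e^{a^*(f)-a(f)}$. Fock vacua are denoted by $\Omega$. We describe the phonons in position space. For $1\le\Lambda\le\infty$ put
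$$\hat g(k)=|k|^{-1}\mathbf 1_{|k|\le\Lambda},\qquad g_x=g(x-\cdot),\qquad G_\Lambda f=g*f .$$
The Fröhlich Hamiltonian on $\mathcal H_N=L^2_{\rm sym}(\mathbb R^{3N})\otimes\mathcal F$ is
$$H_N^\Lambda=H_N^{\rm free}+N^{-1/2}\sum_{j=1}^N\big(a(g_{x_j})+a^*(g_{x_j})\big),\qquad H_N^{\rm free}=-\sum_{j=1}^N\Delta_j+\mathcal N_a .$$
For $\Lambda<\infty$ it is self-adjoint on $D(H_N^{\rm free})$. We study $H_N=H_N^\infty$, which is defined as a quadratic form. By the Lieb–Yamazaki bound [LY, GW], the interaction is infinitesimally form bounded uniformly in $\Lambda$, and $\pm(H_N-H_N^\Lambda)\le C_N\Lambda^{-1/2}(H_N^{\rm free}+1)$. Hence, for fixed $N$ and $t$,
$$e^{-itH_N^\Lambda}\to e^{-itH_N}\quad\text{strongly as }\Lambda\to\infty. \tag{1.1}$$

The mean-field equations are the Landau–Pekar equations
$$i\partial_t\psi_t=(-\Delta+V_t)\psi_t,\qquad i\partial_t\varphi_t=\varphi_t+G_\Lambda|\psi_t|^2,\qquad V_t=2\operatorname{Re}G_\Lambda\varphi_t, \tag{1.2}$$
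with initial data $(\psi,\varphi)$, $\|\psi\|=1$. Their energy is $\mathcal E=\|\nabla\psi\|^2+\langle\psi,V_0\psi\rangle+\|\varphi\|^2$.

### 1.2 Previous results

Leopold, Mitrouskas and Seiringer [LMS] derived (1.2) at the level of reduced densities. To our knowledge, the best norm approximation for $H_N$ is the following.

**Theorem (Leopold [L, Theorem 1.2]).** *Let $(\psi,\varphi)\in H^3\times H^2$. Let the normalized initial excitation vector $\chi$ have finite expectation of $\mathcal N^3+d\Gamma_b(-\Delta)$, where $\mathcal N$ counts all excitations and $d\Gamma_b(-\Delta)$ is the kinetic energy of the excited particles. Then the many-body state $\Psi_{N,t}$ and its Bogoliubov approximation $\Psi^{\rm B}_{N,t}$ satisfy*
$$\|\Psi_{N,t}-\Psi_{N,t}^{\rm B}\|\le Ce^{Cf(t)}N^{-1/8},\qquad f(t)=\int_0^t\big(\|\psi_s\|_{H^3}^2+\|\varphi_s\|_{H^2}^2\big)ds. \tag{1.3}$$

Here $f(t)\ge t$, and the estimates of [L] give $f(t)\le C(1+t^9)$. Three other works are closely related.

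* For the renormalized Nelson model, Falconi, Lampart, Leopold and Mitrouskas [FLLM] proved a norm approximation with rate $N^{-1/4}\sqrt{\log N}$ for data in $H^3\times H^{5/2}$.
* With an ultraviolet cutoff, Falconi, Leopold, Mitrouskas and Petrat [FLMP] proved the rate $N^{-1/2}$ and an expansion to all orders. They require a square-integrable form factor, which excludes $H_N$.
* Gautier [Ga] derived (1.2) from $H_N$ in the energy space in the sense of Wigner measures, without a rate. He also proved that (1.2) is globally well-posed in $L^2\times L^2$.

### 1.3 What is new

We prove the following for the model without cutoff.

1. The rate in (1.3) is $N^{-1/2}$. A matching lower bound holds at small positive times for every Pekar product state.
2. There is a norm expansion to every order in $N^{-1/2}$.
3. It suffices that $(\psi,\varphi)\in L^2\times L^2$, and no kinetic-energy assumption on $\chi$ is needed.
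4. The factor $e^{Cf(t)}$ is replaced by $e^{Ct}$ if $\psi\in H^1$, and by $e^{Ct^{3/2}}$ in general.

The proofs in [L, FLLM] control the singular interaction by the kinetic energy at each fixed time. We integrate it in time instead. Over an interval $I$, its integral is bounded by $|I|^{3/4}$ times a power of the number operator, uniformly in $\Lambda$. The main step, Proposition 5.3, shows that this remains true after conjugation by the Bogoliubov evolution. Since $3/4>1/2$, the Dyson expansion can then be estimated as in Young integration [Y].

We use the excitation map of [LNSS, LNS], and the corrections have the same form as in [BPPS, FLMP]. The remainder estimate in Lemma 6.2 adapts an idea from the theory of unbounded rough drivers [BG, DGHT]; see [NV] for higher-order drivers.

## 2. Main results

Fix $\psi,\varphi\in L^2$ with $\|\psi\|=1$, and let $t\ge0$. Most objects below depend on $\Lambda$. We display this dependence only when needed.

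**The mean-field frame.** Lemma 3.1 provides the solution of (1.2) and the unitary propagator $u_t$ of $-\Delta+V_t$, with $\psi_t=u_t\psi$. Put
$$\vartheta_t=\tfrac12\int_0^t\langle\psi_s,V_s\psi_s\rangle\,ds,\qquad \mathcal T_N(t)=e^{iN\vartheta_t}\,u_t^{\otimes N}\otimes W(\sqrt N\varphi_t)e^{-it\mathcal N_a}.$$
The excitation space is $\mathcal G=\mathcal F(\psi^\perp)\otimes\mathcal F=\mathcal F(\psi^\perp\oplus L^2)$. We write $b,b^*,\mathcal N_b$ for the particle operators, $\mathcal N=\mathcal N_a+\mathcal N_b$, and $q=1-|\psi\rangle\langle\psi|$. With $\chi^{(k)}=\mathbf 1_{\mathcal N_b=k}\chi$, define
$$\iota_N\chi=\sum_{k=0}^N\frac{b^*(\psi)^{N-k}}{\sqrt{(N-k)!}}\,\chi^{(k)},\qquad \mathcal I_N(t)=\mathcal T_N(t)\iota_N .$$
Both maps are unitary from $\mathbf 1_{\mathcal N_b\le N}\mathcal G$ onto $\mathcal H_N$ and vanish on the complement. The initial states of [L] are $\mathcal I_N(0)\chi$. In particular, $\mathcal I_N(0)\Omega=\psi^{\otimes N}\otimes W(\sqrt N\varphi)\Omega$ is the Pekar product state.

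**Weighted spaces.** For $\nu\in\frac12\mathbb Z$, let $\mathcal G_\nu$ be the Hilbert space with norm $\|\xi\|_\nu=\|(\mathcal N+1)^\nu\xi\|$. We identify its dual with $\mathcal G_{-\nu}$ and write $\|\cdot\|_{\nu\to\nu'}$ for operator norms. Operators and norms are extended to additional tensor factors without change of notation.

**The generators.** Let $(e_m)$ and $(f_n)$ be orthonormal bases of $\psi^\perp$ and $L^2$. Define maps into $L^2\otimes\mathcal G$ by
$$\mathbf b\xi=\sum_me_m\otimes b(e_m)\xi,\qquad \mathbf a\xi=\sum_nf_n\otimes a(f_n)\xi,\qquad \boldsymbol\psi\xi=\psi\otimes\xi .$$
The maps $\mathbf a,\mathbf b$ and their adjoints are bounded from weight $\nu+\frac12$ to weight $\nu$. For $\Lambda<\infty$ let
$$Y(t)=e^{-it}u_t^*\,a(g_x)\,u_t\quad\text{on }L^2\otimes\mathcal G\text{ or }L^2\otimes\mathcal F,$$
where $x$ and $u_t$ refer to the first factor. Suppressing $t$, set
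$$y=\boldsymbol\psi^*Y\boldsymbol\psi,\qquad P=\boldsymbol\psi^*Y\mathbf b,\qquad E=\mathbf b^*Y\boldsymbol\psi,\qquad S=\mathbf b^*Y\mathbf b-\mathcal N_b\,y .$$
With $\sqrt{1-z}=\sum_jd_jz^j$, define
$$\mathbb H_{2j}=d_j\big(\mathcal N_b^jP+E\mathcal N_b^j\big)+\text{h.c.}\ \ (j\ge0),\qquad \mathbb H_1=S+S^*,\qquad \mathbb H_{2j+1}=0\ \ (j\ge1).$$
Thus $\mathbb H_0$ is the cutoff Bogoliubov Hamiltonian in the mean-field frame. Let $\mathbb U(t,s)$ be its propagator (Lemma 4.1), and put $\mathbb U(t)=\mathbb U(t,0)$ and $R_l(t)=\mathbb U(t)^*\mathbb H_l(t)\mathbb U(t)$.

For $I=[s,t]$ and operator families $Z_j$, write
$$X_I[Z_1,\dots,Z_n]=\int_{s<r_n<\dots<r_1<t}Z_1(r_1)\cdots Z_n(r_n)\,dr ,$$
with $X_I=1$ if $n=0$. Operator integrals are strong integrals. Finally, set $\mathbb U_0^\Lambda(t)=\mathbb U(t)$ and
$$\mathbb U_l^\Lambda(t)=\mathbb U(t)\sum_{n=1}^l(-i)^n\sum_{\substack{l_1+\dots+l_n=l\\ l_j\ge1}}X_{[0,t]}[R_{l_1},\dots,R_{l_n}]\qquad(l\ge1). \tag{2.1}$$
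These operators do not depend on $N$.

In the following statements, $\psi_t$, $\varphi_t$ and $\mathcal I_N(t)$ refer to $\Lambda=\infty$, and
$$\Gamma(t)=1+t\Big(1+\sup_{0\le s\le t}\|\varphi_s\|\Big)^{1/3}.$$

**Theorem 1.** *Let $\psi,\varphi\in L^2$ with $\|\psi\|=1$, and let $t\ge0$.*

*(a) For $l\ge0$ and $\chi\in\mathcal G_{3l/2}$, the limit $\mathbb U_l(t)\chi=\lim_{\Lambda\to\infty}\mathbb U_l^\Lambda(t)\chi$ exists in $\mathcal G$. The operator $\mathbb U_0(t)$ is unitary, and $\|\mathbb U_l(t)\|_{\nu+3l/2\to\nu}\le C_{l,\nu}e^{C_{l,\nu}\Gamma(t)}$ for $\nu\ge0$.*

*(b) For each integer $m\ge0$ there is $C_m$, depending only on $m$, such that for all $N\ge1$ and $\chi\in\mathcal G_{3(m+1)/2}$,*
$$\Big\|e^{-itH_N}\mathcal I_N(0)\chi-\mathcal I_N(t)\sum_{l=0}^mN^{-l/2}\,\mathbb U_l(t)\chi\Big\|\le \frac{C_me^{C_m\Gamma(t)}}{N^{(m+1)/2}}\,\big\|(\mathcal N+1)^{3(m+1)/2}\chi\big\| .$$

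*(c) One has $\Gamma(t)\le C(1+t^{3/2})$, with $C$ depending only on $\|\varphi\|$. If $\psi\in H^1$, then $\Gamma(t)\le C(1+t)$, with $C$ depending only on $\mathcal E$.*

*(d) Under the hypotheses of (1.3), $\Psi_{N,t}^{\rm B}=\mathcal I_N(t)\mathbb U_0(t)\chi$. Consequently, with $C$ depending only on $\mathcal E$,*
$$\|\Psi_{N,t}-\Psi^{\rm B}_{N,t}\|\le Ce^{Ct}N^{-1/2}\|(\mathcal N+1)^{3/2}\chi\| .$$

**Theorem 2 (optimality).** *There is an absolute constant $c_0>0$ with the following property. Let $\psi,\varphi\in L^2$ with $\|\psi\|=1$, and let $\Psi_{N,t}=e^{-itH_N}\big(\psi^{\otimes N}\otimes W(\sqrt N\varphi)\Omega\big)$. Then there is $t_0>0$ such that for $0<t\le t_0$,*
$$\lim_{N\to\infty}N^{1/2}\big\|\Psi_{N,t}-\mathcal I_N(t)\mathbb U_0(t)\Omega\big\|=\|\mathbb U_1(t)\Omega\|\ge c_0t^{3/2}.$$

**Corollary 3.** *Let $\gamma_{N,t}$ be the one-particle density matrix, of trace one, of the state in Theorem 2. Then for all $N\ge1$ and $t\ge0$,*
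$$\operatorname{Tr}\big|\gamma_{N,t}-|\psi_t\rangle\langle\psi_t|\big|\le Ce^{C\Gamma(t)}N^{-1}.$$

For comparison, [L, Theorem 1.1] gives the rate $N^{-1/2}$ for such states, in a stronger Sobolev trace norm and for data in $H^3\times H^2$.

## 3. The mean-field flow and a two-body estimate

Sobolev's inequality shows that $G_\Lambda:L^2\to L^6$ and $G_\Lambda:L^{6/5}\to L^2$ are bounded uniformly in $\Lambda$. By Hölder's inequality,
$$\|f\,G_\Lambda h\|+\|G_\Lambda(fh)\|\le C\|f\|_{L^3}\|h\|. \tag{3.1}$$
Let $\mathfrak X(I)=C(I;L^2)\cap L^4(I;L^3)$. The standard Strichartz estimate $\|e^{it\Delta}f\|_{L^4(\mathbb R;L^3)}\le C\|f\|$ and Minkowski's inequality give
$$\|f\|_{\mathfrak X(I)}\le C_0\big(\|f_{t_0}\|+\|h\|_{L^1(I;L^2)}\big)\quad\text{if }i\partial_tf=-\Delta f+h,\ t_0\in I. \tag{3.2}$$

Well-posedness in $L^2\times L^2$ is due to [Ga]. We give the argument because we need quantitative bounds that are uniform in $\Lambda$.

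**Lemma 3.1.** *The following hold for $1\le\Lambda\le\infty$, with absolute constants $c,C>0$.*

*(i) Equation (1.2) has a unique global mild solution that lies in $\mathfrak X(I)\times C(I;L^2)$ for all compact $I\subset[0,\infty)$. It satisfies $\|\varphi_t\|\le C(1+\|\varphi\|+t^{3/2})$. The equation $i\partial_tf=(-\Delta+V_t)f$ has a unitary propagator $u_t$.*

*(ii) Let $M=1+\sup_{[0,T]}\|\varphi_t\|$ and $\tau=cM^{-4/3}$. If $I\subset[0,T]$ and $|I|\le\tau$, then $\|u_\cdot f\|_{L^4(I;L^3)}\le C\|f\|$.*

*(iii) As $\Lambda\to\infty$, $(\psi^\Lambda,\varphi^\Lambda)\to(\psi^\infty,\varphi^\infty)$ in $\mathfrak X([0,T])\times C([0,T];L^2)$. Moreover $\vartheta_t^\Lambda\to\vartheta_t^\infty$, and $u_t^\Lambda\to u_t^\infty$ in norm.*

*Proof.* By (3.1), both $fG_\Lambda h$ and $G_\Lambda(fh)$ have $L^1(I;L^2)$-norm at most $C|I|^{3/4}\|f\|_{\mathfrak X(I)}\|h\|_{L^\infty L^2}$.

Suppose that $\|\psi_{t_0}\|=1$ and $1+\|\varphi_{t_0}\|\le M$, and let $I=[t_0,t_0+cM^{-4/3}]$. By (3.2), for small $c$ the Duhamel map preserves the set
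$$\{\|\psi_\cdot\|_{\mathfrak X(I)}\le2C_0,\ \|\varphi_\cdot\|_{L^\infty L^2}\le2M\}$$
and has Lipschitz constant at most $CM|I|^{3/4}\le\frac12$ there. This gives local existence, and the same difference estimate gives uniqueness.

The same argument solves the linear equation in both time directions and yields (ii). For a solution $f$ of the linear equation, $e^{-it\Delta}f_t$ is absolutely continuous in $L^2$. Since $V_t$ is real, $\|f_t\|$ is conserved.

On $I$, the norm $\|\varphi_t\|$ grows by at most $C|I|^{3/4}\le C_1/M$. We can therefore iterate with
$$t_0=0,\quad M_0=1+\|\varphi\|,\qquad t_{n+1}=t_n+cM_n^{-4/3},\quad M_{n+1}=M_n+C_1/M_n .$$
Then $M_{n+1}^{2/3}-M_n^{2/3}\le C(t_{n+1}-t_n)$, so $M_n^{2/3}\le M_0^{2/3}+Ct_n$. This forces $t_n\to\infty$ and proves (i).

For (iii), write $G_\Lambda=\Pi_\Lambda G_\infty=G_\infty\Pi_\Lambda$, where $\Pi_\Lambda$ is the Fourier cutoff. Apply the difference estimate on finitely many short intervals, whose length can be chosen independent of $\Lambda$ by (i). It bounds the distance between the two solutions by a $\Lambda$-independent multiple of
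$$\sup_{[0,T]}\|(1-\Pi_\Lambda)\varphi_t^\infty\|+\int_0^T\big\|(1-\Pi_\Lambda)G_\infty|\psi_t^\infty|^2\big\|\,dt .$$
This tends to zero by compactness and dominated convergence. Hence $V^\Lambda\to V^\infty$ in $L^\infty([0,T];L^6)$, which gives the convergence of $\vartheta_t$. By Duhamel's formula and (ii), it also gives that of $u_t$. ∎

**Conventions.** Until the cutoff is removed, fix $T>0$ and $\Lambda<\infty$, with $M$ and $\tau$ as in (ii). All intervals lie in $[0,T]$. Put
$$\Gamma=1+TM^{1/3},\qquad \omega(I)=(|I|/T)^{3/4},\qquad \kappa(t)=\|\psi_t\|_{L^3}.$$
Constants $C$ may depend on indices such as $\nu,l,m$, but not on $\Lambda$, $N$, $T$ or the data. The letter $K$ denotes a quantity of the form $Ce^{C\Gamma}$, which may change from line to line.

Define the bounded operator $J:L^2\otimes L^2\to L^2$ by
$$(JF)(x)=\int g(x-x')F(x,x')\,dx' .$$
Then $J(e\otimes f)=e\,G_\Lambda f$ and $a(g_x)=J\mathbf a$. The operators $e^{ir\Delta}$, $u_r$ and $V_r$ act on the first variable of $F$. The next lemma is a local smoothing estimate in the sense of Kato [K].

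**Lemma 3.2.** *Let $\mathcal K$ be a Hilbert space and $F\in L^2\otimes L^2\otimes\mathcal K$. Then*
$$\int_I\|Je^{ir\Delta}F\|\,dr\le C|I|^{3/4}\|F\|, \tag{3.3}$$
$$\int_I\|Ju_rF\|\,dr\le C\Gamma\omega(I)\|F\|,\qquad \int_I\kappa(r)\,dr\le C\Gamma\omega(I). \tag{3.4}$$
*If $I\subset[0,t]$ and $t\le\min(\tau,T)$, then also*
$$\sup_{r\le t}\|u_r-e^{ir\Delta}\|\le CMt^{3/4},\qquad\int_I\|J(u_r-e^{ir\Delta})F\|\,dr\le CMt^{3/4}|I|^{3/4}\|F\|. \tag{3.5}$$

*Proof.* For (3.3) it suffices to prove
$$\int_I\|Je^{ir\Delta}F\|^2dr\le Ch^{1/2}\|F\|^2,\qquad h=|I|. \tag{3.6}$$
Expanding in a basis of $\mathcal K$, we may assume $\mathcal K=\mathbb C$. Fix $p\in\mathbb R^3$, and put $f(k)=\hat F(p-k,k)$ and $w(k)=4\pi^2|p-k|^2$. The Fourier transform of $Je^{ir\Delta}F$ at $p$ is
$$v(r)=\int\hat g(k)e^{-irw(k)}f(k)\,dk.$$
Bound $\mathbf 1_I(r)$ by $e^{1-(r-r_0)^2/h^2}$, where $r_0\in I$, and integrate in $r$. This gives
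$$\int_I|v|^2dr\le Ch\iint e^{-h^2(w(k)-w(l))^2/4}\,\frac{|f(k)||f(l)|}{|k||l|}\,dk\,dl\le Ch\|f\|^2\sup_{w_0\in\mathbb R}\int e^{-h^2(w(l)-w_0)^2/4}\frac{dl}{|l|^2}.$$
In the last step we used $2|f(k)||f(l)|/(|k||l|)\le|f(k)|^2/|l|^2+|f(l)|^2/|k|^2$.

In polar coordinates $l=\rho n$, the measure $dl/|l|^2$ becomes $d\rho\,dn$. Moreover $w(l)-w_0=4\pi^2\big((\rho-p\cdot n)^2-\beta\big)$, with $\beta\in\mathbb R$ independent of $\rho$. Since
$$|\{\rho\in\mathbb R:|\rho^2-\beta|\le\lambda\}|\le2\sqrt{2\lambda}\qquad\text{for all }\beta\in\mathbb R,\ \lambda>0,$$
the supremum is at most $Ch^{-1/2}$. Integration over $p$ proves (3.6).

Next let $I\subset I'=[s,s']$ with $|I'|\le\tau$. Lemma 3.1(ii) gives
$$\int_{I'}\|V_ru_rf\|^2dr\le CM^2|I'|^{1/2}\|f\|^2\qquad(f\in L^2).$$
This quadratic estimate extends to Hilbert-space-valued $f$. Hence $\int_{I'}\|V_ru_rF\|\,dr\le CM|I'|^{3/4}\|F\|$. Now use Duhamel's formula,
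$$u_r-e^{i(r-s)\Delta}u_s=-i\int_s^re^{i(r-r')\Delta}V_{r'}u_{r'}\,dr' ,$$
and apply (3.3) for each $r'$. We obtain
$$\int_I\|J(u_r-e^{i(r-s)\Delta}u_s)F\|\,dr\le CM|I'|^{3/4}|I|^{3/4}\|F\| .$$
With $I'=[0,t]$, the last two displays give (3.5). With $I'=I$, we get $\int_I\|Ju_rF\|\,dr\le C|I|^{3/4}\|F\|$ for $|I|\le\tau$. For such $I$, Lemma 3.1(ii) also gives $\int_I\kappa\le C|I|^{3/4}$.

Split a general $I$ into $n\le1+T/\tau$ equal intervals of length at most $\tau$. Since
$$n(|I|/n)^{3/4}\le(1+T/\tau)^{1/4}T^{3/4}\omega(I)\le C\Gamma\omega(I),$$
we obtain (3.4). ∎

## 4. The dynamics with cutoff

The following standard fact is used only qualitatively.

**Lemma 4.1.** *Let $H(t):\mathcal G_1\to\mathcal G$ be bounded, symmetric and strongly continuous in $t$. Suppose that it changes $\mathcal N$ by at most two. Then it has a unitary propagator $U(t,s)$, which is locally bounded and strongly continuous on every $\mathcal G_\nu$. For $\xi\in\mathcal G_1$,*
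$$i\partial_tU(t,s)\xi=H(t)U(t,s)\xi,\qquad \partial_sU(t,s)\xi=iU(t,s)H(s)\xi .$$

*Proof.* In this proof constants may depend on $H$. The bounded operators $H_n=\mathbf 1_{\mathcal N\le n}H\mathbf 1_{\mathcal N\le n}$ have unitary propagators $U_n$. Decomposing into sectors of $\mathcal N$ gives, uniformly in $n$,
$$|\langle\xi,[H_n,(\mathcal N+1)^{2\nu}]\xi\rangle|\le C\|\xi\|_\nu^2,\qquad \|(H-H_n)\xi\|_\nu\le Cn^{-1}\|\xi\|_{\nu+2}.$$
By Gronwall's lemma the $U_n$ are uniformly bounded on each $\mathcal G_\nu$. By Duhamel's formula and density they converge strongly there, uniformly in $t,s\in[0,T]$. The integral forms of both equations pass to the limit. ∎

Put $\varepsilon=N^{-1/2}$, $\theta_N=[1-\mathcal N_b/N]_+^{1/2}$, and
$$\mathcal L_N(t)=\theta_NP+E\theta_N+\varepsilon\mathbf 1_{\mathcal N_b\le N}S+\text{h.c.}$$
This operator commutes with $\mathbf 1_{\mathcal N_b\le N}$ and vanishes on $\{\mathcal N_b>N\}$. Since $g\in L^2$, Lemma 4.1 applies to $\mathbb H_0$ and to $\mathcal L_N$. Let $\mathcal U_N(t,s)$ be the propagator of $\mathcal L_N$.

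**Lemma 4.2.** *For $\Lambda<\infty$, one has $e^{-itH_N^\Lambda}\mathcal I_N(0)=\mathcal I_N(t)\,\mathcal U_N(t,0)$.*

*Proof.* Let $\Psi\in D(H_N^{\rm free})$ and $\Xi(t)=\mathcal T_N(t)^*e^{-itH_N^\Lambda}\Psi$. With a cutoff, $V_t$ is continuous in $L^\infty$, so $u_t^*e^{it\Delta}$ is strongly $C^1$. Also $\varphi_t$ is $C^1$ in $L^2$, and Weyl operators preserve $D(\mathcal N_a)$. Thus $\Xi$ is $C^1$ in $\mathcal H_N$ and takes values in $D(\mathcal N_a)$.

Write $\phi(f)=a(f)+a^*(f)$, $W_t=W(\sqrt N\varphi_t)$ and $\sigma_t=G_\Lambda|\psi_t|^2$. The Weyl relations and (1.2) give
$$W_t^*H_N^\Lambda W_t=H_N^\Lambda+\sum_jV_t(x_j)+\sqrt N\phi(\varphi_t)+N\|\varphi_t\|^2,$$
$$iW_t^*\dot W_t=\sqrt N\phi(\varphi_t+\sigma_t)+N\|\varphi_t\|^2+N\dot\vartheta_t .$$
Their difference is
$$\sum_j\big(-\Delta_j+V_t(x_j)\big)+\mathcal N_a-N\dot\vartheta_t+\varepsilon\sum_j\phi(g_{x_j}-\sigma_t).$$
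The other factors of $\mathcal T_N(t)$ remove the first three terms. Since $y(t)=e^{-it}a(\sigma_t)$, we obtain
$$i\dot\Xi=\varepsilon\sum_j\big((Y-y)_j+\text{h.c.}\big)\Xi ,$$
where the subscript indicates action on particle $j$.

For $f,f'\perp\psi$, conjugation by $\iota_N$ leaves $b^*(f)b(f')$ unchanged and turns $b^*(f)b(\psi)$ into $b^*(f)\sqrt{N-\mathcal N_b}$ [LNSS, Proposition 4.2]. Decompose $Y-y$ into blocks with respect to $L^2=\mathbb C\psi\oplus\psi^\perp$. The $\psi\psi$ block vanishes. The other three blocks contribute $\sqrt N\theta_NP$, $\sqrt NE\theta_N$ and $S$.

Hence $\iota_N^*\Xi$ solves the equation generated by $\mathcal L_N$. Solutions are unique because $\mathcal L_N$ is symmetric. The claim follows by density. ∎

## 5. Estimates that are uniform in the cutoff

Let $(c_i)$ enumerate the operators $b(e_m)$ and $a(f_n)$. For fixed $s\in[0,T]$ define
$$\mathbf c(t)\xi=\big(\mathbb U(t,s)^*c_i\,\mathbb U(t,s)\xi\big)_i\in\ell^2\otimes\mathcal G .$$

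**Lemma 5.1.** *For all $\nu\in\frac12\mathbb Z$, $s,t\in[0,T]$ and $I=[t_1,t_2]$,*
$$\|\mathbf c(t)\|_{\nu+1/2\to\nu}\le K,\qquad \|\mathbf c(t_2)-\mathbf c(t_1)\|_{\nu+1/2\to\nu}\le K\omega(I),\qquad \|\mathbb U(t,s)\|_{\nu\to\nu}\le K .$$

*Proof.* We have
$$E=e^{-it}\sum_{m,n}\langle u_te_m,\psi_tG_\Lambda f_n\rangle\,b^*(e_m)a(f_n),\qquad P=e^{-it}\sum_{m,n}\langle\psi_t,Ju_t(e_m\otimes f_n)\rangle\,b(e_m)a(f_n).$$
Consequently
$$\mathbb H_0=\sum_{i,j} A_{ij}c_i^*c_j+\tfrac12\sum_{i,j}\big(B_{ij}c_i^*c_j^*+\text{h.c.}\big),$$
with $A_t$ Hermitian and $B_t$ symmetric. Both are continuous in Hilbert–Schmidt norm because $\Lambda<\infty$. By (3.1),
$$\|A_t\|+\|B_t\|\le C\kappa(t).$$
The Hilbert–Schmidt norm of $B_t$ is not bounded uniformly in $\Lambda$. However, (3.4) gives
$$\Big\|\int_IB_r\,dr\Big\|_{\rm HS}\le\sqrt2\sup_{\|F\|=1}\int_I|\langle\psi_r,Ju_rF\rangle|\,dr\le C\Gamma\omega(I). \tag{5.1}$$

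Since $[c_i,\mathbb H_0]=\sum_j(A_{ij}c_j+B_{ij}c_j^*)$, the Heisenberg equations form a linear system with bounded, norm-continuous coefficients. Its solution is
$$\mathbb U(t,s)^*c_i\mathbb U(t,s)=\sum_j\big(\mathsf u_{ij}(t)c_j+\mathsf v_{ij}(t)c_j^*\big),$$
where
$$i\dot{\mathsf u}=A\mathsf u+B\bar{\mathsf v},\qquad i\dot{\mathsf v}=A\mathsf v+B\bar{\mathsf u},\qquad \mathsf u(s)=1,\quad\mathsf v(s)=0 .$$
Indeed, if the coefficients of a linear combination $\ell(r)$ of the $c_i,c_i^*$ solve the dual system, then $\mathbb U(r,s)^*\ell(r)\mathbb U(r,s)$ has derivative zero on $\bigcap_\nu\mathcal G_\nu$.

Gronwall's lemma and (3.4) give $\|\mathsf u\|+\|\mathsf v\|\le K$ and $\int_I\|\dot{\mathsf u}\|\le K\omega(I)$. Integration by parts gives
$$\int_IB_r\bar{\mathsf u}(r)\,dr=\Big(\int_IB\Big)\bar{\mathsf u}(t_1)+\int_I\Big(\int_r^{t_2}B\Big)\dot{\bar{\mathsf u}}(r)\,dr .$$
By (5.1), this has Hilbert–Schmidt norm at most $K\omega(I)$. Applying Gronwall's lemma to the equation for $\mathsf v$ in Hilbert–Schmidt norm, we obtain
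$$\|\mathsf v(t)\|_{\rm HS}\le K,\qquad \|\mathsf v(t_2)-\mathsf v(t_1)\|_{\rm HS}\le K\omega(I).$$

We have $\sum_j\|c_j\xi\|_\nu^2\le C\|\xi\|_{\nu+1/2}^2$ and $\|\sum_jz_jc_j^*\xi\|_\nu\le C\|z\|_{\ell^2}\|\xi\|_{\nu+1/2}$. Hence, for any bounded $\mathsf u$ and Hilbert–Schmidt $\mathsf v$,
$$\sum_i\Big\|\sum_j(\mathsf u_{ij}c_j+\mathsf v_{ij}c_j^*)\xi\Big\|_\nu^2\le C\big(\|\mathsf u\|^2+\|\mathsf v\|_{\rm HS}^2\big)\|\xi\|_{\nu+1/2}^2 .$$
This proves the first two claims.

Applying the first claim $n$ times gives
$$\big\langle\mathbb U(t,s)\xi,\ \mathcal N(\mathcal N-1)\cdots(\mathcal N-n+1)\,\mathbb U(t,s)\xi\big\rangle=\|\mathbf c(t)^n\xi\|^2\le K\|\xi\|_{n/2}^2 .$$
Together with unitarity, this proves the third claim for $\nu=n/2\ge0$. Negative $\nu$ follow by duality, since $\mathbb U(t,s)^*=\mathbb U(s,t)$. ∎

We now transfer the two-body estimate to the Bogoliubov evolution.

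**Lemma 5.2.** *For all $\nu\in\frac12\mathbb Z$,*
$$\int_I\|Y(r)\mathbf b\,\mathbb U(r)\xi\|_\nu\,dr\le K\omega(I)\|\xi\|_{\nu+1}.$$
*The same bound holds with $\mathbb U(r)$ replaced by the identity.*

*Proof.* We have $Y(r)\mathbf b=e^{-ir}u_r^*Ju_r\,\mathbf{ab}$, where
$$\mathbf{ab}\,\xi=\sum_{m,n}e_m\otimes f_n\otimes b(e_m)a(f_n)\xi .$$
The last assertion is therefore (3.4) with $\mathcal K=\mathcal G_\nu$.

Put $F(r)=\mathbb U(r)^*\mathbf{ab}\,\mathbb U(r)\xi\in L^2\otimes L^2\otimes\mathcal G_\nu$. The operator $u_r^*Ju_r$ acts only on the two $L^2$ factors, while $\mathbb U(r)$ acts only on $\mathcal G_\nu$. Hence
$$\|Y(r)\mathbf b\,\mathbb U(r)\xi\|_\nu\le K\|Ju_rF(r)\|_\nu .$$
The vector $F(r)$ is a component of $\mathbf c(r)^2\xi$, with $s=0$. By Lemma 5.1,
$$\|F(r)\|_\nu\le K\|\xi\|_{\nu+1},\qquad \|F(r')-F(r)\|_\nu\le K\omega([r,r'])\|\xi\|_{\nu+1}.$$

Divide $I$ into $2^n$ equal intervals. Let $F_n$ be the step function that equals, on each of them, the value of $F$ at its left endpoint. On each such interval, $F_n-F_{n-1}$ is constant and has norm at most $K2^{-3n/4}\|\xi\|_{\nu+1}$. Applying (3.4) on each interval gives
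$$\int_I\|Ju_r(F_n-F_{n-1})(r)\|_\nu\,dr\le 2^n\cdot C\Gamma2^{-3n/4}\omega(I)\cdot K2^{-3n/4}\|\xi\|_{\nu+1}\le K2^{-n/2}\omega(I)\|\xi\|_{\nu+1}.$$
This is summable in $n$. The constant function $F_0$ is covered by (3.4). Since $F_n\to F$ uniformly and $J$ is bounded, the lemma follows. ∎

For $l\ge1$ define the Taylor remainders
$$\mathcal L_{N,l}=\varepsilon^{-l}\Big(\mathcal L_N-\sum_{j<l}\varepsilon^j\mathbb H_j\Big),\qquad R_{N,l}(t)=\mathbb U(t)^*\mathcal L_{N,l}(t)\mathbb U(t).$$

**Proposition 5.3.** *Let $Z=\mathbb H_l$ with $l\ge0$, or $Z=\mathcal L_{N,l}$ with $l\ge1$. For all $\nu\in\frac12\mathbb Z$,*
$$\Big\|\int_I\mathbb U(r)^*Z(r)\mathbb U(r)\,dr\Big\|_{\nu+1+l/2\to\nu}+\Big\|\int_IZ(r)\,dr\Big\|_{\nu+1+l/2\to\nu}\le K\omega(I).$$

*Proof.* In each case $Z=Q+Q^*$, where
$$Q=\rho(\mathcal N_b)P+E\rho(\mathcal N_b)+\tilde\rho(\mathcal N_b)S,\qquad |\rho(n)|\le C(n+1)^{l/2},\quad|\tilde\rho(n)|\le(n+1)^{(l-1)/2}.$$
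For $\mathbb H_l$ this is immediate. For $\mathcal L_{N,l}$, the bound on $\rho$ follows from
$$\Big|[1-z]_+^{1/2}-\sum_{2j<l}d_jz^j\Big|\le Cz^{l/2}\qquad(z\ge0).$$
This holds by Taylor's theorem for $z\le\frac12$, and term by term for $z\ge\frac12$. Moreover, $\tilde\rho(n)=\mathbf 1_{n\le N}$ if $l=1$, and $\tilde\rho(n)=-N^{(l-1)/2}\mathbf 1_{n>N}$ if $l\ge2$.

Since $Y(r)\boldsymbol\psi=e^{-ir}u_r^*\psi_rG_\Lambda\,\mathbf a$, estimate (3.1) gives
$$\|Y(r)\boldsymbol\psi\xi\|_\nu\le C\kappa(r)\|\xi\|_{\nu+1/2}. \tag{5.2}$$
The definitions of $P$, $E$ and $S$ now yield
$$\|Q(r)\xi\|_\nu\le C\|Y(r)\mathbf b\xi\|_{\nu+l/2}+C\kappa(r)\|\xi\|_{\nu+1+l/2}.$$
Lemmas 5.1 and 5.2, together with (3.4), give both bounds with $Q$ in place of $Z$, for every $\nu\in\frac12\mathbb Z$. The bounds for $Q^*$ follow by replacing $\nu$ with $-\nu-1-l/2$ and taking adjoints. ∎

## 6. Dyson expansions controlled by time integrals

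**Lemma 6.1.** *Let $\mathcal B_0,\dots,\mathcal B_n$ be Hilbert spaces. Let $Z_j(r):\mathcal B_j\to\mathcal B_{j-1}$ be bounded and strongly continuous on $[0,T]$, with $\|\int_IZ_j\|\le L_j\omega(I)$ for all $I$. Then*
$$\|X_I[Z_1,\dots,Z_n]\|\le C_nL_1\cdots L_n\,\omega(I)^n .$$

*Proof.* We use induction on $n$; the case $n=1$ is the hypothesis. Let $n\ge2$ and
$$\mu=\sup_I\omega(I)^{-n}\|X_I[Z_1,\dots,Z_n]\|.$$
This is finite because the integral is $O(|I|^n)$. Let $I_-$ and $I_+$ be the left and right halves of $I$. Splitting the domain of integration gives Chen's identity
$$X_I[Z_1,\dots,Z_n]=\sum_{j=0}^nX_{I_+}[Z_1,\dots,Z_j]\,X_{I_-}[Z_{j+1},\dots,Z_n]. \tag{6.1}$$
By the induction hypothesis, $\mu\le2^{-3n/4}(2\mu+CL_1\cdots L_n)$. Since $2^{1-3n/4}<1$, the claim follows. ∎

In the next lemma we write $\mathcal G_{(j)}=\mathcal G_{3j/2}$, with norm $\|\cdot\|_{(j)}$. No weighted estimate for $\mathcal V$ is assumed.

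**Lemma 6.2.** *Let $m\ge0$ and $L>0$. For $0\le j\le\max(m,1)$, let $R(r):\mathcal G_{(j+1)}\to\mathcal G_{(j)}$ be bounded and strongly continuous, with*
$$\Big\|\int_IR\Big\|_{(j+1)\to(j)}\le L\omega(I)\quad\text{for all }I.$$
*Let $\mathcal V(t,s)$ be a strongly continuous unitary propagator on $\mathcal G$ such that*
$$\mathcal V(t,s)\xi=\xi-i\int_s^t\mathcal V(t,r)R(r)\xi\,dr\qquad(\xi\in\mathcal G_{(1)}). \tag{6.2}$$
*For $I=[s,t]$, let $X_I^n=X_I[R,\dots,R]$ with $n$ entries, and put $D_k(I)=\mathcal V(t,s)-\sum_{n=0}^k(-i)^nX_I^n$. Then*
$$\|D_m(I)\|_{(m+1)\to(0)}\le C_m\big(L\omega(I)\big)^{m+1}.$$

*Proof.* For $k\le\max(m,1)$ let
$$\mu_k=\sup_I\omega(I)^{-k-1}\|D_k(I)\|_{(k+1)\to(0)} .$$
Iterating (6.2) shows that this norm is $O(|I|^{k+1})$, so $\mu_k<\infty$.

Let $r$ be the midpoint of $I$. From $\mathcal V(t,s)=\mathcal V(t,r)\mathcal V(r,s)$ and (6.1), we get
$$D_k(I)=\mathcal V(t,r)D_k(I_-)+D_k(I_+)+\sum_{n=1}^k(-i)^nD_{k-n}(I_+)X_{I_-}^n .$$
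Unitarity and Lemma 6.1 imply
$$\mu_k\le2^{-3(k+1)/4}\Big(2\mu_k+C\sum_{n=1}^k\mu_{k-n}L^n\Big).$$
For $k\ge1$ the first term can be absorbed. Thus
$$\mu_k\le C\sum_{n=1}^k\mu_{k-n}L^n\qquad(k\ge1). \tag{6.3}$$

It remains to bound $\mu_0$. For $\lambda>0$, split $\xi=\xi_<+\xi_>$ with $\xi_<=\mathbf 1_{(\mathcal N+1)^{3/2}\le\lambda}\,\xi$. We have $D_0(I)=D_1(I)-iX_I^1$ and $\|D_0(I)\|\le2$ on $\mathcal G$. Therefore
$$\|D_0(I)\xi\|\le2\|\xi_>\|+\|X_I^1\xi_<\|+\|D_1(I)\xi_<\|\le\Big(\frac2\lambda+L\omega(I)+\lambda\mu_1\omega(I)^2\Big)\|\xi\|_{(1)} .$$
Choose $\lambda=\eta/(L\omega(I))$, and use $\mu_1\le CL\mu_0$ from (6.3). This gives
$$\mu_0\le(2/\eta+1)L+C\eta\mu_0 .$$
A small absolute $\eta$ yields $\mu_0\le CL$. Then (6.3) gives $\mu_k\le CL^{k+1}$ by induction. ∎

## 7. Proof of Theorem 1 and Corollary 3

**Step 1: the expansion with cutoff.** The case $t=0$ is trivial, so take $T=t>0$. Note that $1+l/2\le3l/2$ for $l\ge1$. By Lemma 4.1, $R_l$ and $R_{N,l}$ are strongly continuous from $\mathcal G_{\nu+3l/2}$ to $\mathcal G_\nu$. By Proposition 5.3,
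$$\Big\|\int_IR_l\Big\|_{\nu+3l/2\to\nu}+\Big\|\int_IR_{N,l}\Big\|_{\nu+3l/2\to\nu}\le K\omega(I)\qquad(l\ge1). \tag{7.1}$$
Lemmas 5.1 and 6.1 then give
$$\|\mathbb U_l^\Lambda(t)\|_{\nu+3l/2\to\nu}\le K\qquad(l\ge0). \tag{7.2}$$

The propagator $\mathcal V(r,s)=\mathbb U(r)^*\mathcal U_N(r,s)\mathbb U(s)$ satisfies (6.2) with $R=\varepsilon R_{N,1}$. Lemma 6.2 with $L=K\varepsilon$ gives
$$\Big\|\mathcal V(t,0)-\sum_{n=0}^m(-i\varepsilon)^nX_{[0,t]}[R_{N,1},\dots,R_{N,1}]\Big\|_{3(m+1)/2\to0}\le K\varepsilon^{m+1},$$
where the $n$th integral has $n$ entries.

Now expand the sum as follows. Whenever a term carries a power $\varepsilon^j$ with $j\le m$ and contains an entry $R_{N,l}$, substitute
$$R_{N,l}=R_l+\varepsilon R_{N,l+1}$$
in its leftmost such entry. The power of $\varepsilon$ always equals the sum of the indices $l$ of the entries, so the procedure terminates.

The final terms of order $l\le m$ are exactly those of $\mathbb U(t)^*\mathbb U_l^\Lambda(t)$ in (2.1). The remaining terms, whose number depends only on $m$, have index sum $m+1$. By (7.1) and Lemma 6.1, each of them has norm at most $K\varepsilon^{m+1}$ from $\mathcal G_{3(m+1)/2}$ to $\mathcal G$. Hence
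$$\Big\|\mathcal U_N^\Lambda(t,0)-\sum_{l=0}^mN^{-l/2}\mathbb U_l^\Lambda(t)\Big\|_{3(m+1)/2\to0}\le KN^{-(m+1)/2}. \tag{7.3}$$

**Step 2: removal of the cutoff.** By Lemma 3.1(iii), the quantity $\Gamma$ in $K$ tends to $\Gamma(t)$ as $\Lambda\to\infty$. By Lemma 4.2,
$$\mathcal U_N^\Lambda(t,0)=\mathcal I_N^\Lambda(t)^*e^{-itH_N^\Lambda}\mathcal I_N(0)+\mathbf 1_{\mathcal N_b>N}.$$
For fixed $N$, this operator and its adjoint converge strongly. This follows from (1.1), Lemma 3.1(iii), and the strong continuity of Weyl operators.

Let $\chi\in\bigcap_\nu\mathcal G_\nu$, and suppose that $\mathbb U_l^\Lambda(t)\chi$ converges for all $l<m$. Multiplying (7.3) by $N^{m/2}$, we obtain for every $N$
$$\limsup_{\Lambda,\Lambda'\to\infty}\|\mathbb U_m^\Lambda(t)\chi-\mathbb U_m^{\Lambda'}(t)\chi\|\le Ce^{C\Gamma(t)}N^{-1/2}\|\chi\|_{3(m+1)/2}.$$
The left side does not depend on $N$, so it vanishes. By induction, starting at $m=0$, all the limits exist. Estimate (7.2) extends the convergence to $\chi\in\mathcal G_{3m/2}$. By lower semicontinuity it also gives the bounds in (a).

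Abbreviate $\mathcal U_N=\mathcal U_N^\Lambda(t,0)$ and $\mathbb U=\mathbb U_0^\Lambda(t)$. The identity $\mathcal U_N^*-\mathbb U^*=\mathcal U_N^*(\mathbb U-\mathcal U_N)\mathbb U^*$, together with (7.3) and Lemma 5.1, gives
$$\|\mathcal U_N^*-\mathbb U^*\|_{3/2\to0}\le KN^{-1/2}.$$
By the same argument as above, $\mathbb U_0^\Lambda(t)^*$ converges strongly. Thus $\mathbb U_0(t)$ is unitary, and (a) is proved.

For (b), apply $\mathcal I_N^\Lambda(t)$ to (7.3), use Lemma 4.2, and let $\Lambda\to\infty$.

**Step 3: proof of (c).** The first bound follows from Lemma 3.1(i). If $\psi\in H^1$, equation (1.2) has a global solution in $C(\mathbb R;H^1\times L^2)$ with conserved energy ([FG, Lemma 2.1]; see also [Ga]). Since $H^1\subset L^3$, it is the solution of Lemma 3.1. By (3.1) and Sobolev's inequality,
$$|\langle\psi_t,V_t\psi_t\rangle|\le C\|\varphi_t\|\,\|\nabla\psi_t\|^{1/2}.$$
Hence $\|\varphi_t\|^2\le2\mathcal E+C$, which gives the second bound.

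**Step 4: proof of (d).** The condensate wave function in [L] is $e^{i\vartheta_t}\psi_t$. The approximation there is
$$\Psi_{N,t}^{\rm B}=W(\sqrt N\varphi_t)\sum_{k\le N}(e^{i\vartheta_t}\psi_t)^{\otimes(N-k)}\otimes_s\chi_{\rm B}^{(k)}(t),$$
where $\chi_{\rm B}(t)\in\mathcal F(\psi_t^\perp)\otimes\mathcal F$ does not depend on $N$. Thus $\Psi_{N,t}^{\rm B}=\mathcal I_N(t)\tilde\chi$, with the $N$-independent vector
$$\tilde\chi^{(k)}=\big((e^{-i\vartheta_t}u_t^*)^{\otimes k}\otimes e^{it\mathcal N_a}\big)\chi_{\rm B}^{(k)}(t).$$
By (1.3) and part (b), $\|\mathbf 1_{\mathcal N_b\le N}(\tilde\chi-\mathbb U_0(t)\chi)\|\to0$ as $N\to\infty$. Therefore $\tilde\chi=\mathbb U_0(t)\chi$. The estimate in (d) follows from (b) and (c). ∎

**Proof of Corollary 3.** We use a parity argument, as in [CLS]. Here $K=Ce^{C\Gamma(t)}$. Put $\chi_j=\mathbb U_j(t)\Omega$ and $\zeta=\mathbf 1_{\mathcal N_b\le N}(\chi_0+\varepsilon\chi_1)$. Theorem 1 gives
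$$\|\chi_0\|_{1/2}+\|\chi_1\|_{1/2}\le K,\qquad \|\Psi_{N,t}-\mathcal I_N(t)\zeta\|\le K/N.$$
Let $\gamma$ be the one-particle density matrix of $\iota_N\zeta$, with trace $\|\zeta\|^2$. Then $\operatorname{Tr}|\gamma_{N,t}-u_t\gamma u_t^*|\le K/N$.

We have $\operatorname{Tr}q\gamma q=N^{-1}\langle\zeta,\mathcal N_b\zeta\rangle\le K/N$, and hence $|\langle\psi,\gamma\psi\rangle-1|\le K/N$. For a unit vector $f\perp\psi$,
$$\langle f,\gamma\psi\rangle=\varepsilon\langle\zeta,\theta_Nb(f)\zeta\rangle .$$
Since $\mathbb H_0$ commutes with $(-1)^{\mathcal N}$ for every cutoff, $\chi_0$ is even. The term containing $\chi_0$ twice therefore vanishes. Thus $\|q\gamma\psi\|\le K/N$. Altogether $\operatorname{Tr}\big|\gamma-|\psi\rangle\langle\psi|\big|\le K/N$, which proves the corollary. ∎

## 8. Proof of Theorem 2

The limit in Theorem 2 equals $\|\mathbb U_1(t)\Omega\|$, by Theorem 1(b) with $m=1$. It remains to bound this norm from below.

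Take $T=1$ and $\Lambda<\infty$. By Lemma 3.1(i), $M$, $\tau^{-1}$ and $K$ are bounded in terms of $\|\varphi\|$ alone. Let $t\le1$ be so small that $t\le\tau$ for every $\Lambda$, and write $X=X_{[0,t]}$.

**Step 1: the leading Dyson term.** The vectors $\chi_j(r)=\mathbb U_j^\Lambda(r)\Omega$ satisfy
$$i\dot\chi_0=\mathbb H_0\chi_0,\qquad i\dot\chi_1=\mathbb H_0\chi_1+\mathbb H_1\chi_0,\qquad \chi_0(0)=\Omega,\quad\chi_1(0)=0 .$$
Proposition 5.3 and Lemma 6.2, applied with $R=\mathbb H_0$, give $\|\mathbb U(r,s)-1\|_{3/2\to0}\le K(r-s)^{3/4}$ for $s\le r$. Also
$$\chi_1(r)-\chi_1(s)=(\mathbb U(r,s)-1)\chi_1(s)-i\mathbb U(r)\int_s^rR_1\,\Omega .$$
With (7.1) and (7.2), we conclude that $\|\int_I\dot\chi_j\|\le K|I|^{3/4}$ for $j=0,1$.

Iterating the integral equations and using $\mathbb H_1\Omega=0$, we find
$$-\chi_1(t)=X[\mathbb H_1,\mathbb H_0]\Omega+X[\mathbb H_1,\mathbb H_0,\dot\chi_0]+X[\mathbb H_0,\mathbb H_1,\dot\chi_0]+X[\mathbb H_0,\mathbb H_0,\dot\chi_1].$$
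Here vectors are regarded as operators $\mathbb C\to\mathcal G$. By Proposition 5.3 and Lemma 6.1, the last three terms have $\mathcal G_{-5/2}$-norm at most $Kt^{9/4}$.

Let $\Pi$ project onto $\{\mathcal N_b=1,\ \mathcal N_a=2\}$. It is bounded from $\mathcal G_{-5/2}$ to $\mathcal G$. Identify the sector $\{\mathcal N_b=1\}$ with $\psi^\perp\otimes\mathcal F$. Then $\mathbb H_0\Omega=qY^*(\psi\otimes\Omega)$, and $S^*$ acts on this sector as $qY^*-y^*$. Hence
$$\big\|\Pi\chi_1(t)+X[qY^*-y^*,\,qY^*](\psi\otimes\Omega)\big\|\le Kt^{9/4}. \tag{8.1}$$

**Step 2: comparison with the free evolution.** Let $Y_{\rm f}(r)=e^{-ir\Delta}a(g_x)e^{ir\Delta}$ and
$$\delta_\Lambda(t)=t^{3/4}+\|\psi^\Lambda_\cdot\|_{L^4([0,t];L^3)}\le C .$$
In this step, operator norms are taken on the sectors of $L^2\otimes\mathcal F$ with at most two phonons. Let $I\subset[0,t]$. By (3.3) and (3.5), and by taking adjoints,
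$$\Big\|\int_IY_{\rm f}^*\Big\|\le C|I|^{3/4},\qquad\Big\|\int_I(Y^*-Y_{\rm f}^*)\Big\|\le Kt^{3/4}|I|^{3/4}.$$
By (5.2), $\|(1-q)Y(r)^*\|+\|y(r)^*\|\le C\kappa(r)$. By Hölder's inequality, $\int_I\kappa\le\delta_\Lambda(t)|I|^{3/4}$.

Thus the integrals over $I$ of both $qY^*-y^*$ and $qY^*$ differ from that of $Y_{\rm f}^*$ by at most $K\delta_\Lambda(t)|I|^{3/4}$. Bilinearity of $X$, Lemma 6.1 on $[0,t]$, and (8.1) give
$$\|\chi_1(t)\|\ge\big\|X[Y_{\rm f}^*,Y_{\rm f}^*](\psi\otimes\Omega)\big\|-K\delta_\Lambda(t)\,t^{3/2}. \tag{8.2}$$

**Step 3: the free term.** Define
$$z_t(p,k,l)=\int_{0<r<s<t}\exp\Big(4\pi^2i\big[r(|p-k|^2-|p|^2)+s(|p-k-l|^2-|p-k|^2)\big]\Big)\,dr\,ds .$$
In momentum space, $Y_{\rm f}(r)^*$ sends a particle of momentum $p$ to momentum $p-k$ and creates a phonon of momentum $k$. The amplitude is $\hat g(k)e^{4\pi^2ir(|p-k|^2-|p|^2)}$. Therefore
$$\big\|X[Y_{\rm f}^*,Y_{\rm f}^*](\psi\otimes\Omega)\big\|^2=\frac12\int|\hat\psi(p)|^2\iint_{|k|,|l|\le\Lambda}\frac{|z_t(p,k,l)+z_t(p,l,k)|^2}{|k|^2|l|^2}\,dk\,dl\,dp .$$
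We have $z_t(p,k,l)=t^2z_1(\sqrt t\,p,\sqrt t\,k,\sqrt t\,l)$. As $\Lambda\to\infty$, the right side thus increases to $t^3\int|\hat\psi(p)|^2\Sigma(\sqrt t\,p)\,dp$, where
$$\Sigma(p)=\frac12\iint\frac{|z_1(p,k,l)+z_1(p,l,k)|^2}{|k|^2|l|^2}\,dk\,dl .$$
Letting $\Lambda\to\infty$ in (8.2), and using Theorem 1(a) and Lemma 3.1(iii), we obtain
$$t^{-3/2}\|\mathbb U_1(t)\Omega\|\ge\Big(\int|\hat\psi(p)|^2\,\Sigma(\sqrt t\,p)\,dp\Big)^{1/2}-K\delta_\infty(t).$$
As $t\downarrow0$ we have $\delta_\infty(t)\to0$. Since $z_1$ is continuous, Fatou's lemma gives
$$\liminf_{t\downarrow0}\,t^{-3/2}\|\mathbb U_1(t)\Omega\|\ge\Sigma(0)^{1/2}.$$
Finally, $\Sigma(0)>0$ because $z_1(0,0,0)=\frac12$. Theorem 2 follows with any $0<c_0<\Sigma(0)^{1/2}$. ∎
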